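\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

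\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Optimistic Multiplicative Weights with Noisy Gradients\\ Converges in Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gradient noise can destroy the last-iterate convergence of optimistic and extragradient methods. Without constraints, convergence is restored by making the extrapolation step longer than the update step. The constrained case, which includes learning with mixed strategies, was left open.
We prove that Optimistic Multiplicative Weights Update (OMWU) with two such learning rates converges almost surely to a Nash equilibrium in every Lipschitz monotone game on a product of simplices. The algorithm uses one unbiased gradient of bounded variance per round, and its nonincreasing learning rates need only satisfy the three summability conditions of the unconstrained theory. There is no anchoring, growing batch size, uniqueness, strict complementarity, or error bound. The theorem also covers stochastic Mirror-Prox, arbitrary polytopes, and Tsallis entropies. The central step shows that the iterates spend a vanishing fraction of their time near any stationary point that is not an equilibrium.
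\end{abstract}

\section{Introduction}

We study the variational inequality
\begin{equation}
\label{eq:vi}
\text{find } \bp\in\cZ \text{ such that } \langle G(\bp),\bu-\bp\rangle\ge 0, \qquad \forall \bu\in\cZ,
\end{equation}
where $\cZ$ is a polytope, $G$ is monotone and Lipschitz, and only noisy evaluations of $G$ are available. This includes smooth convex-concave saddle-point problems and Nash equilibria of monotone games with any number of players.

With noise, the last iterate of the extragradient method can fail to converge even on bilinear problems. Hsieh, Iutzeler, Malick, and Mertikopoulos~\cite{HIMM20} found a simple remedy for problems without constraints: extrapolate with a learning rate $\gamma_t$ and update with a smaller one $\eta_t$, where
\begin{equation}
\label{eq:three}
\sum_t\eta_t\gamma_t=\infty,\qquad \sum_t\eta_t^2<\infty,\qquad \sum_t\eta_t\gamma_t^2<\infty~.
\end{equation}
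Hsieh, Antonakopoulos, Cevher, and Mertikopoulos~\cite{HACM22} carried this \emph{learning rate separation} over to optimistic learning in games, and deferred the constrained case to future work. On a product of simplices, the natural algorithm is Optimistic Multiplicative Weights Update (OMWU):
\begin{equation}
\label{eq:omwu}
z'_{t,i}\propto z_{t,i}\exp(-\gamma_t g_{t-1,i}),
\qquad
z_{t+1,i}\propto z_{t,i}\exp(-\eta_t g_{t,i})~.
\end{equation}
Here $\bg_t$ is a noisy evaluation of $G(\bz'_t)$, and each player normalizes their own weights.

The obstacle is the boundary. An equilibrium of a game from which some actions have been deleted is a stationary point of the mean dynamics, even when a deleted action is profitable. Near such a point, the usual energy inequality controls the weight $r_t$ of the profitable actions only through $\sum_t\eta_t\gamma_t r_t$. The effect of these actions on the trajectory is instead measured by $\sum_t\eta_t r_t$. Since \eqref{eq:three} forces a nonincreasing $\gamma_t$ to vanish, the first sum does not control the second. So one has to rule out a trajectory that moves forever among spurious stationary points, in short bursts separated by long pauses.

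We prove that \eqref{eq:omwu} converges almost surely to a solution of \eqref{eq:vi}, for all nonincreasing learning rates $\eta_t\le\gamma_t$ that satisfy \eqref{eq:three}. The new tool is Lemma~\ref{lemma:mass-depth}, obtained by testing the energy inequality at the midpoint of two averages of the trajectory. For an action outside all equilibrium supports, it bounds the product of two quantities: the total weight the action has received, and how close its weight has come to zero, on a logarithmic scale. The first quantity limits the number of pauses and the second limits their length. It follows that the pauses occupy a vanishing fraction of the time, and this is enough for convergence.

\section{Related Work}

The extragradient and optimistic methods are due to Korpelevich~\cite{Kor76} and Popov~\cite{Pop80}. See Nemirovski~\cite{Nem04} and Rakhlin and Sridharan~\cite{RS13} for their mirror versions. With exact gradients, convergence of OMWU in matrix games with a unique equilibrium was proved in~\cite{DP19}. A linear rate was proved in~\cite{WLZL21}, and recently without uniqueness in~\cite{Lin26}.

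Orabona~\cite{Ora26} proved that OMWU with exact gradients and a small constant learning rate converges on all smooth convex-concave problems over two simplices. We use two ideas from that paper: a residual bound at a point that solves the problem on a face, and the use of this bound to trap the iterates near such a point. There, the weight of the profitable actions is summable over the visits to the point, so the trap is permanent. That summability is not available when $\gamma_t\to0$. Our traps are temporary, and we bound their total duration.

With noisy gradients, Juditsky, Nemirovski, and Tauvel~\cite{JNT11} bound the gap of the \emph{averaged} iterates of Mirror-Prox. For the last iterate of mirror methods, Mertikopoulos et al.~\cite{MLZFCP19} assume strict coherence, and Azizian et al.~\cite{AIMM21} obtain local rates under a second-order condition. Both assumptions exclude matching pennies. The results closest to ours are those of Hsieh et al.~\cite{HIMM20,HACM22}, from which we take the learning rate separation and the conditions~\eqref{eq:three}. They assume variational stability, which is weaker than monotonicity, but they are Euclidean and unconstrained.

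Constrained monotone problems can also be solved by changing the oracle or the operator. Iusem et al.~\cite{IJOT17} use growing batches, and Koshal, Nedi\'c, and Shanbhag~\cite{KNS13} add a vanishing strongly monotone term. Perturbation and anchoring also yield rates~\cite{AASI24}, most recently the anytime rates $O(t^{-1/5})$ of Zheng, Li, and So~\cite{ZLS26} and $O(t^{-1/4})$ of Kim and Alacaoglu~\cite{KA26}. Our result gives no rate. It shows that neither device is needed for almost sure convergence. We know of no earlier theorem of this kind that covers all Lipschitz monotone problems, even on a product of two simplices. Our regularizers are steep at the boundary, so we make no claim about Euclidean projections.

\section{Setting}

Let
\[
\cZ:=\{\bz\in\R^d: A\bz=\bb,\ \bz\ge\bzero\}
\]
be bounded and contain a point with all coordinates positive. The set of such points is $\ri\cZ$. We take $A$ of full row rank, and fix $R$ with $\cZ\subseteq[0,R]^d$. Every polytope has such a representation, with its slack variables as coordinates. Norms are Euclidean, and neighborhoods are relatively open in $\cZ$.

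The operator $G:\cZ\to\R^d$ satisfies, for some $L>0$,
\[
\langle G(\bz)-G(\bu),\bz-\bu\rangle\ge0,
\qquad
\|G(\bz)-G(\bu)\|\le L\|\bz-\bu\|,
\qquad\forall\bz,\bu\in\cZ~.
\]
Set $M:=\max_{\cZ}\|G\|$, and let $\cZ^\star$ be the set of solutions of \eqref{eq:vi}. If $G$ stacks the players' gradients of losses that are convex in their own actions, then $\cZ^\star$ is the set of Nash equilibria. We use two classical facts~\cite{FP03}: $\cZ^\star$ is nonempty, and, for $\bp\in\cZ$, Minty's lemma gives
\begin{equation}
\label{eq:minty}
\bp\in\cZ^\star
\quad\Longleftrightarrow\quad
\langle G(\bu),\bu-\bp\rangle\ge0,\quad\forall\bu\in\cZ~.
\end{equation}
In particular, $\cZ^\star$ is closed and convex.

\paragraph{Mirror Maps}

Let $h(\bz)=\sum_{i=1}^d\theta_i(z_i)$. We assume that each $\theta_i$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, that $\theta_i''>0$, and that
\begin{equation}
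\label{eq:kernel}
w_i:=1/\theta_i'', \text{ extended by } w_i(0):=0, \text{ is Lipschitz on } [0,R]~.
\end{equation}
The negative entropy $\theta_i(s)=s\ln s$ has $w_i(s)=s$. The Tsallis regularizer $\theta_i(s)=-s^q/(q(1-q))$, with $0<q<1$, has $w_i(s)=s^{2-q}$. Let $K:=\max_i\max_{[0,R]}w_i$, so that $K=1$ for the entropy with $R=1$. For $\bu\in\cZ$ and $\bz\in\ri\cZ$, let
\[
B(\bu;\bz):=h(\bu)-h(\bz)-\langle\nabla h(\bz),\bu-\bz\rangle~.
\]

\begin{lemma}[The divergence near the boundary]
\label{lemma:bregman}
We have $\theta_i'(0^+)=-\infty$ for all $i$. Moreover, for fixed $\bu\in\cZ$ and for $\bz\in\ri\cZ$:
\begin{enumerate}
\item[(a)] $\|\bu-\bz\|^2\le 2K\,B(\bu;\bz)$;
\item[(b)] $B(\bu;\bz)\to0$ as $\bz\to\bu$;
\item[(c)] if $u_i>0$, then $B(\bu;\bz)\to\infty$ as $z_i\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, $\theta_i''(s)\ge c/s$ on $(0,R]$ for some $c>0$, so $\theta_i'(0^+)=-\infty$. Part (a) follows from $\theta_i''\ge1/K$. Convexity gives $\theta_i(s)-\theta_i(0)\le s\theta_i'(s)\le\theta_i(2s)-\theta_i(s)$, so $s\theta_i'(s)\to0$ as $s\to0$. Parts (b) and (c) follow because $B(\bu;\bz)$ is the sum of the nonnegative terms $\theta_i(u_i)-\theta_i(z_i)+z_i\theta_i'(z_i)-u_i\theta_i'(z_i)$.
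\end{proof}

For $\by\in\R^d$, define
\[
h^*(\by):=\max_{\bz\in\cZ}\ \langle\by,\bz\rangle-h(\bz),
\qquad
Q(\by):=\argmax_{\bz\in\cZ}\ \langle\by,\bz\rangle-h(\bz)~.
\]
The maximizer is unique, so $\nabla h^*=Q$. Since $\theta_i'(0^+)=-\infty$, we have $Q(\by)\in\ri\cZ$, and hence $\nabla h(Q(\by))=\by-A^\top\blam$ for some $\blam$. This gives
\begin{equation}
\label{eq:fenchel}
B(\bu;Q(\by))=h(\bu)+h^*(\by)-\langle\by,\bu\rangle,\qquad\forall\bu\in\cZ~.
\end{equation}
In particular, $Q(\by-\bv)=\argmin_{\bu\in\cZ}\langle\bv,\bu\rangle+B(\bu;Q(\by))$ is the usual mirror step. For $\bz\in\ri\cZ$, put $W=\diag(w_i(z_i))$ and
\[
H(\bz):=W-WA^\top(AWA^\top)^{-1}AW~.
\]
This matrix is symmetric, and solving a weighted least-squares problem shows that
\begin{equation}
\label{eq:ls}
\langle\bv,H(\bz)\bv\rangle=\min_{\blam}\ \sum_{i=1}^d w_i(z_i)\,(\bv-A^\top\blam)_i^2~.
\end{equation}

\begin{lemma}[Smoothness of the mirror map]
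\label{lemma:mirror}
The map $H$ is Lipschitz on $\ri\cZ$, and $0\preceq H\preceq K\,\mathrm{Id}$. The Jacobian of $Q$ at $\by$ is $H(Q(\by))$. Consequently, $Q$ is $K$-Lipschitz, and there is $C$ such that, for all $\by,\bv\in\R^d$ and $\gamma\ge0$,
\begin{align}
h^*(\by+\bv)&\le h^*(\by)+\langle\bv,Q(\by)\rangle+\tfrac K2\|\bv\|^2, \label{eq:smooth}\\
\|Q(\by+\bv)-Q(\by)-H(Q(\by))\bv\|&\le C\|\bv\|^2, \label{eq:taylor}\\
B(Q(\by-\gamma\bv);Q(\by))&=h^*(\by)-h^*(\by-\gamma\bv)-\gamma\langle\bv,Q(\by-\gamma\bv)\rangle \label{eq:step-div}\\
&=\int_0^\gamma s\,\langle\bv,H(Q(\by-s\bv))\bv\rangle\,ds~. \label{eq:step-int}
\end{align}
\end{lemma}
\begin{proof}
The bounds on $H$ follow from \eqref{eq:ls}. For the Lipschitz property we use a known fact about weighted least squares~\cite{Ste89,BT90}. By Cramer's rule and the Cauchy--Binet formula, the minimizer in \eqref{eq:ls} is a convex combination of the vectors $(A_J^\top)^{-1}\bv_J$, where $A_J$ ranges over the invertible square matrices formed by columns of $A$. The weights are proportional to $\det(A_J)^2\prod_{i\in J}w_i(z_i)$. So the minimizer satisfies $\|\bv-A^\top\blam\|\le C_A\|\bv\|$, with $C_A$ independent of $\bz$. Using the minimizer for $\bz$ as a candidate for another point $\bu\in\ri\cZ$, we get
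\[
\langle\bv,(H(\bu)-H(\bz))\bv\rangle\le C_A^2\|\bv\|^2\max_i|w_i(u_i)-w_i(z_i)|~.
\]
Exchanging $\bu$ and $\bz$ and using \eqref{eq:kernel} shows that $H$ is Lipschitz.

The implicit function theorem, applied to $\nabla h(\bz)+A^\top\blam=\by$ and $A\bz=\bb$, gives the Jacobian of $Q$. This Jacobian is bounded by $K$ and Lipschitz, which proves \eqref{eq:smooth} and \eqref{eq:taylor}. Equation \eqref{eq:step-div} follows from \eqref{eq:fenchel}, and differentiating it in $\gamma$ gives \eqref{eq:step-int}.
\end{proof}

\paragraph{The Algorithms}

Starting from any $\bz_1\in\ri\cZ$ and $\by_1=\nabla h(\bz_1)$, iterate
\begin{equation}
\label{eq:alg}
\bz_t=Q(\by_t),\qquad
\bz'_t=Q(\by_t-\gamma_t\bmm_t),\qquad
\bg_t=G(\bz'_t)+\bxi_t,\qquad
\by_{t+1}=\by_t-\eta_t\bg_t~.
\end{equation}
The prediction $\bmm_t=\bar\bmm_t+\bzeta_t$ is chosen in one of two ways.
\begin{itemize}
\item \emph{Optimistic mirror descent} sets $\bmm_t=\bg_{t-1}$. Thus $\bar\bmm_t=G(\bz'_{t-1})$ and $\bzeta_t=\bxi_{t-1}$, with $\bar\bmm_1=\bzeta_1=\bzero$. For the entropy on a product of simplices, this is \eqref{eq:omwu}.
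\item \emph{Mirror-Prox} makes an additional oracle call at $\bz_t$. Thus $\bar\bmm_t=G(\bz_t)$, and $\bzeta_t$ is the error of that call.
\end{itemize}
Conditionally on all earlier calls, the error of each call in round $t$ has mean zero and second moment at most $\sigma_t^2$. The sequences $\sigma_t,\eta_t,\gamma_t$ are deterministic. From now on, we assume that $\eta_t$ and $\gamma_t$ are nonincreasing and that
\begin{equation}
\label{eq:rates}
0<\eta_t\le\gamma_t,\qquad
\lim_{t\to\infty}\gamma_t<\frac1{4KL},\qquad
\sum_t\sigma_t^2(\eta_t^2+\eta_t\gamma_t^2)<\infty~.
\end{equation}

\section{The Energy Argument}
\label{sec:energy}

This section combines the usual analysis of optimistic methods~\cite{Pop80,Nem04} with the treatment of the noise in~\cite{HIMM20,HACM22}. We need the resulting inequality to hold on each sample path for all comparators at once, because we will later choose comparators that depend on the future of the path. Define the noiseless steps
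\[
\tilde\bz_t:=Q(\by_t-\gamma_t\bar\bmm_t),\qquad
\hat\bz_t:=Q(\by_t-\eta_tG(\bz'_t)),
\]
and set $\beta_t:=B(\tilde\bz_t;\bz_t)$ and $V_t:=\|G(\bz'_t)-\bar\bmm_t\|$.

\begin{lemma}[One-step inequality]
\label{lemma:step}
For all $t\ge1$ and $\bu\in\cZ$,
\[
B(\bu;\bz_{t+1})+\eta_t\langle G(\bz'_t),\bz'_t-\bu\rangle+\frac{\eta_t}{\gamma_t}\beta_t
\le B(\bu;\bz_t)+\frac K2\eta_t\gamma_tV_t^2+e_t(\bu),
\]
where
\[
e_t(\bu):=\eta_t\langle\bxi_t,\bu-\hat\bz_t\rangle+\eta_t\langle G(\bz'_t),\bz'_t-\tilde\bz_t\rangle+\frac K2\eta_t^2\|\bxi_t\|^2~.
\]
\end{lemma}
\begin{proof}
Write $G_t=G(\bz'_t)$. By \eqref{eq:fenchel} and \eqref{eq:smooth},
\begin{align*}
B(\bu;\bz_{t+1})-B(\bu;\bz_t)
&=h^*(\by_t-\eta_t\bg_t)-h^*(\by_t)+\eta_t\langle\bg_t,\bu\rangle\\
&\le h^*(\by_t-\eta_tG_t)-h^*(\by_t)+\eta_t\langle G_t,\bu\rangle
+\eta_t\langle\bxi_t,\bu-\hat\bz_t\rangle+\frac K2\eta_t^2\|\bxi_t\|^2~.
\end{align*}
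Next, we use in turn the convexity of $h^*$ with $\eta_t\le\gamma_t$, then \eqref{eq:smooth}, and then \eqref{eq:step-div}:
\begin{align*}
\frac{\gamma_t}{\eta_t}\bigl(h^*(\by_t-\eta_tG_t)-h^*(\by_t)\bigr)
&\le h^*(\by_t-\gamma_tG_t)-h^*(\by_t)\\
&\le h^*(\by_t-\gamma_t\bar\bmm_t)-h^*(\by_t)-\gamma_t\langle G_t-\bar\bmm_t,\tilde\bz_t\rangle+\frac K2\gamma_t^2V_t^2\\
&=-\beta_t-\gamma_t\langle G_t,\tilde\bz_t\rangle+\frac K2\gamma_t^2V_t^2~.
\end{align*}
Substitute this in the first display and add $\eta_t\langle G_t,\bz'_t-\bu\rangle$ to both sides.
\end{proof}

\begin{lemma}[The noise terms]
\label{lemma:noise}
Almost surely,
\begin{equation}
\label{eq:noise}
\sum_t\eta_t^2\|\bxi_t\|^2+\sum_t\eta_t\gamma_t^2\|\bzeta_t\|^2<\infty,
\end{equation}
and the series $\sum_te_t(\bu)$ converges uniformly over $\bu\in\cZ$.
\end{lemma}
\begin{proof}
The sums in \eqref{eq:noise} have finite expectation by \eqref{eq:rates} and the monotonicity of the learning rates. The point $\hat\bz_t$ is determined before the call that produces $\bxi_t$. So $\sum_t\eta_t\bxi_t$ and $\sum_t\eta_t\langle\bxi_t,\hat\bz_t\rangle$ are martingales bounded in $L^2$, and they converge almost surely. As $\cZ$ is bounded, it remains to treat $\sum_t\eta_t\langle G(\bz'_t),\bz'_t-\tilde\bz_t\rangle$.

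The map $\Psi(\bz):=H(\bz)G(\bz)$ is bounded and Lipschitz on $\ri\cZ$. From $\|\bz'_t-\tilde\bz_t\|\le K\gamma_t\|\bzeta_t\|$ and \eqref{eq:taylor},
\[
\eta_t\langle G(\bz'_t),\bz'_t-\tilde\bz_t\rangle
=-\eta_t\gamma_t\langle\Psi(\tilde\bz_t),\bzeta_t\rangle+O\bigl(\eta_t\gamma_t^2\|\bzeta_t\|^2\bigr),
\]
with a deterministic constant. The remainders are summable by \eqref{eq:noise}. For Mirror-Prox, the leading terms are martingale differences with summable variances, and we are done.

For the optimistic method, $\tilde\bz_t$ depends on $\bzeta_t=\bxi_{t-1}$. For $t\ge2$, we replace it by
\[
\bz_t^\circ:=Q\bigl(\by_{t-1}-(\eta_{t-1}+\gamma_t)G(\bz'_{t-1})\bigr),
\]
which is determined before $\bxi_{t-1}$. Since $\|\tilde\bz_t-\bz_t^\circ\|\le K\eta_{t-1}\|\bxi_{t-1}\|$, the leading term changes by $O(\eta_{t-1}^2\|\bxi_{t-1}\|^2)$, which is summable. The new terms $\eta_t\gamma_t\langle\Psi(\bz_t^\circ),\bxi_{t-1}\rangle$ are martingale differences with variances $O(\eta_{t-1}^2\sigma_{t-1}^2)$, so their series converges almost surely.
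\end{proof}

For the rest of the analysis, we fix a sample path on which Lemma~\ref{lemma:noise} holds. Constants may depend on this path, but never on a time index.

\begin{corollary}
\label{cor:energy}
We have
\begin{equation}
\label{eq:summable}
\sum_t\frac{\eta_t}{\gamma_t}\beta_t<\infty,\qquad
\sum_t\eta_t\gamma_tV_t^2<\infty,\qquad
\sum_t\eta_t\|\bz'_t-\bz_t\|^2<\infty~.
\end{equation}
Moreover, there are nonnegative numbers $\varepsilon_s\to0$ such that
\begin{equation}
\label{eq:energy}
B(\bu;\bz_t)+\sum_{k=s}^{t-1}\eta_k\langle G(\bz'_k),\bz'_k-\bu\rangle\le B(\bu;\bz_s)+\varepsilon_s,
\qquad\forall\bu\in\cZ,\quad\forall t\ge s\ge1~.
\end{equation}
\end{corollary}
\begin{proof}
Let $\alpha_t:=\sqrt{2K\beta_t}$. The integral in \eqref{eq:step-int} is nondecreasing in $\gamma$. So, by Lemma~\ref{lemma:bregman}(a), both $\tilde\bz_t$ and $Q(\by_t-\eta_t\bar\bmm_t)$ are within distance $\alpha_t$ of $\bz_t$. Since $Q$ is $K$-Lipschitz,
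\begin{equation}
\label{eq:moves}
\|\bz'_t-\bz_t\|\le\alpha_t+K\gamma_t\|\bzeta_t\|,
\qquad
\|\bz_{t+1}-\bz_t\|\le\alpha_t+K\eta_t(V_t+\|\bxi_t\|)~.
\end{equation}
For both algorithms and $t\ge2$, it follows that
\begin{align*}
V_t&\le L\bigl(\|\bz'_t-\bz_t\|+\|\bz_t-\bz_{t-1}\|+\|\bz_{t-1}-\bz'_{t-1}\|\bigr)\\
&\le L(\alpha_t+2\alpha_{t-1})+KL\eta_{t-1}V_{t-1}+\chi_t,
\end{align*}
where $\chi_t:=KL(\gamma_t\|\bzeta_t\|+\gamma_{t-1}\|\bzeta_{t-1}\|+\eta_{t-1}\|\bxi_{t-1}\|)$. By \eqref{eq:noise}, $\sum_t\eta_t\gamma_t\chi_t^2<\infty$.

Choose $t_0$ with $\kappa:=KL\gamma_{t_0}<1/4$. For a real sequence $c$, put
\[
|c|_T^2:=\sum_{t=t_0+1}^T\eta_t\gamma_tc_t^2,
\qquad\text{and let}\qquad
E_T:=\sum_{t=t_0+1}^T\frac{\eta_t}{\gamma_t}\beta_t~.
\]
The weights $\eta_t\gamma_t$ are nonincreasing, so the shifted sequence $(c_{t-1})$ has seminorm at most $|c|_T+O(1)$. The triangle inequality gives $(1-\kappa)|V|_T\le3L|\alpha|_T+O(1)$. Since $|\alpha|_T^2\le2K\gamma_{t_0}^2E_T$, we obtain
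\[
\sqrt{K/2}\,|V|_T\le\frac{3\kappa}{1-\kappa}\sqrt{E_T}+O(1)~.
\]
On the other hand, summing Lemma~\ref{lemma:step} with $\bu\in\cZ^\star$, and using \eqref{eq:minty} and Lemma~\ref{lemma:noise}, gives $E_T\le\frac K2|V|_T^2+O(1)$. As $3\kappa/(1-\kappa)<1$, both $E_T$ and $|V|_T$ are bounded. This proves the first two claims in \eqref{eq:summable}. The third follows from the first, \eqref{eq:moves}, and \eqref{eq:noise}.

Finally, summing Lemma~\ref{lemma:step} gives \eqref{eq:energy} with
\[
\varepsilon_s:=\sup_{t\ge s,\ \bu\in\cZ}\ \sum_{k=s}^{t-1}\Bigl(\frac K2\eta_k\gamma_kV_k^2+e_k(\bu)\Bigr)~.
\]
These numbers are finite and tend to zero because the series converges uniformly in $\bu$.
\end{proof}

\begin{lemma}
\label{lemma:fejer}
For every $\bp\in\cZ^\star$, the sequence $B(\bp;\bz_t)$ has a finite limit. If some $\bp\in\cZ^\star$ is a cluster point of $(\bz_t)$, then $\bz_t\to\bp$.
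\end{lemma}
\begin{proof}
By \eqref{eq:minty} and \eqref{eq:energy}, $\limsup_tB(\bp;\bz_t)\le B(\bp;\bz_s)+\varepsilon_s$ for every $s$. Taking the lower limit in $s$ proves the first claim. If $\bp$ is a cluster point, the limit is zero by Lemma~\ref{lemma:bregman}(b), and $\bz_t\to\bp$ by Lemma~\ref{lemma:bregman}(a).
\end{proof}

So it suffices to find one cluster point in $\cZ^\star$. In the unconstrained Euclidean case this follows from the analogue of \eqref{eq:summable}, because there $\beta_t=\gamma_t^2\|\bar\bmm_t\|^2/2$. Here $\beta_t/\gamma_t^2$ can also be small because the weights $w_i(z_{t,i})$ in \eqref{eq:ls} are small. The next section deals with this possibility.

\section{Main Result}

\begin{theorem}
\label{thm:main}
Let $G$ be monotone and $L$-Lipschitz on the polytope $\cZ$, and let $h$ satisfy \eqref{eq:kernel}. Run either version of \eqref{eq:alg} from any $\bz_1\in\ri\cZ$, with nonincreasing learning rates that satisfy \eqref{eq:rates} and
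\[
\sum_t\eta_t\gamma_t=\infty~.
\]
Then, almost surely, $\bz_t$ converges to a point $\bz_\infty\in\cZ^\star$. Moreover, $\bz'_t\to\bz_\infty$ almost surely on the event $\{\gamma_t\bzeta_t\to\bzero\}$.
\end{theorem}

The case of persistent noise answers the question in the introduction.

\begin{corollary}
\label{cor:main}
Suppose that $\sigma_t=\sigma$ for all $t$, and let $0<\eta_t\le\gamma_t$ be nonincreasing and satisfy \eqref{eq:three}. Then $\bz_t\to\bz_\infty\in\cZ^\star$ almost surely, and $\E\|\bz'_t-\bz_\infty\|^2\to0$. Also, $\bz'_t\to\bz_\infty$ almost surely if the oracle errors are uniformly bounded, or if their $q$-th moments are uniformly bounded for some $q$ with $\sum_t\gamma_t^q<\infty$.
\end{corollary}
\begin{proof}
The first condition in \eqref{eq:three} gives $\sum_t\eta_t=\infty$, and then the third gives $\gamma_t\to0$. So \eqref{eq:rates} holds and Theorem~\ref{thm:main} applies. The mean-square claim follows from bounded convergence and $\E\|\bz'_t-\bz_t\|^2\le2K^2\gamma_t^2(M^2+\sigma^2)$. Bounded errors give $\gamma_t\bzeta_t\to\bzero$ directly. Under the moment condition, the same follows from $\E\sum_t\|\gamma_t\bzeta_t\|^q<\infty$.
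\end{proof}

For example, $\eta_t=t^{-2/3}$ and $\gamma_t=t^{-1/3}$ work in every game, with no knowledge of $L$ or $\sigma$. Theorem~\ref{thm:main} also covers exact gradients with $\eta_t=\gamma_t=t^{-1/2}$, and small constant learning rates with $\sum_t\sigma_t^2<\infty$. Appendix~\ref{sec:necessary} shows that the condition $\sum_t\eta_t\gamma_t=\infty$ is necessary.

To prove the theorem, we show that every point outside $\cZ^\star$ has a neighborhood that is rarely visited. We continue to work on the sample path fixed in Section~\ref{sec:energy}, and we now assume $\sum_t\eta_t\gamma_t=\infty$.

\subsection{Non-Stationary Points}

Call $\bar\bz\in\cZ$ \emph{stationary} if there is $\blam$ such that $G_i(\bar\bz)=(A^\top\blam)_i$ for all $i\in\supp(\bar\bz)$. On a product of simplices, this says that each player is indifferent among the actions they use.

\begin{lemma}[Visits to a non-stationary point]
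\label{lemma:nonstationary}
If $\bar\bz\in\cZ$ is not stationary, then it has a neighborhood $\cU$ with $\sum_{t:\,\bz_t\in\cU}\eta_t\gamma_t<\infty$.
\end{lemma}
\begin{proof}
The function $\bv\mapsto\min_{\blam}\sum_{i\in\supp(\bar\bz)}(\bv-A^\top\blam)_i^2$ is continuous, and positive at $G(\bar\bz)$. By \eqref{eq:ls}, there are $c,\rho>0$ such that $\langle\bv,H(\bz)\bv\rangle\ge c$ whenever $\bz\in\ri\cZ$, $\|\bz-\bar\bz\|\le2\rho$, and $\|\bv-G(\bar\bz)\|\le2\rho$. Let
\[
\cU:=\{\bz\in\cZ:\|\bz-\bar\bz\|<\rho,\ \|G(\bz)-G(\bar\bz)\|<\rho\}~.
\]
Suppose that $\bz_t\in\cU$ and $\|\bar\bmm_t-G(\bz_t)\|\le\rho$. Since $\|\bar\bmm_t\|\le M$, the point $Q(\by_t-s\bar\bmm_t)$ is within distance $2\rho$ of $\bar\bz$ for $0\le s\le\rho/(KM)$. So \eqref{eq:step-int} gives
\[
\beta_t\ge\frac c2\min\Bigl\{\gamma_t,\frac{\rho}{KM}\Bigr\}^2\ge c'\gamma_t^2
\]
for some $c'>0$. By \eqref{eq:summable}, the sum of $\eta_t\gamma_t$ over these times is finite. At all other visits to $\cU$,
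\[
\rho<\|\bar\bmm_t-G(\bz_t)\|\le V_t+L\|\bz'_t-\bz_t\|~.
\]
The square of the right-hand side is summable against $\eta_t\gamma_t$ by \eqref{eq:summable}, so these times also contribute a finite sum.
\end{proof}

\subsection{A Trade-off between Mass and Depth}

This subsection and the next use only two properties of the iterates: inequality \eqref{eq:energy} and the last bound in \eqref{eq:summable}. Define
\[
\tau_t:=\sum_{k<t}\eta_k,\qquad
N_{t,i}:=\sum_{k<t}\eta_kz'_{k,i},\qquad
D_{t,i}:=1+\theta_i'(R)-\theta_i'(z_{t,i})\ge1~.
\]
Note that $\tau_t\to\infty$. We call $N_{t,i}$ the \emph{mass} of coordinate $i$ and $D_{t,i}$ its \emph{depth}. For the entropy with $R=1$, the depth is $1+\ln(1/z_{t,i})$. We split the coordinates into three sets:
\[
S:=\bigcup_{\bp\in\cZ^\star}\supp(\bp),\qquad
J_0:=\{i\notin S:\sup_tN_{t,i}<\infty\},\qquad
I:=\{i\notin S:N_{t,i}\to\infty\}~.
\]
For $s<t$, consider the average
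\[
\ba_{s,t}:=\frac1{\tau_t-\tau_s}\sum_{k=s}^{t-1}\eta_k\bz'_k\in\cZ~.
\]
Monotonicity gives $\langle G(\bz'_k),\bz'_k-\bu\rangle\ge\langle G(\bu),\bz'_k-\bu\rangle$. So \eqref{eq:energy} implies
\begin{equation}
\label{eq:ergodic}
B(\bu;\bz_t)-B(\bu;\bz_s)-\varepsilon_s\le(\tau_t-\tau_s)\langle G(\bu),\bu-\ba_{s,t}\rangle,\qquad\forall\bu\in\cZ~.
\end{equation}
Part (a) of the next lemma is the classical ergodic argument~\cite{Bru77,Nem04}.

\begin{lemma}
\label{lemma:averages}
\leavevmode
\begin{enumerate}
\item[(a)] Every cluster point of $(\ba_{1,t})$ lies in $\cZ^\star$. In particular, $N_{t,i}=o(\tau_t)$ for $i\notin S$.
\item[(b)] For $i\in S$, we have $\inf_tz_{t,i}>0$.
\item[(c)] There is $C$ such that, for all $t\ge1$, $\bu\in\cZ$, and $\bp\in\cZ^\star$,
\[
\Bigl|B(\bu;\bz_t)-B(\bp;\bz_t)-\sum_{i\notin S}u_iD_{t,i}\Bigr|\le|h(\bu)-h(\bp)|+C\|\bu-\bp\|~.
\]
\end{enumerate}
\end{lemma}
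\begin{proof}
For (a), take $s=1$ in \eqref{eq:ergodic}, drop $B(\bu;\bz_t)\ge0$, and divide by $\tau_t$. Every cluster point $\bp$ then satisfies $\langle G(\bu),\bu-\bp\rangle\ge0$ for all $\bu$, so it is a solution by \eqref{eq:minty}. The $i$-th coordinate of $\ba_{1,t}$ is $N_{t,i}/\tau_t$, and solutions vanish outside $S$.

For (b), choose $\bp\in\cZ^\star$ with $p_i>0$, and combine Lemma~\ref{lemma:fejer} with Lemma~\ref{lemma:bregman}(c).

For (c), the definition of $B$ gives
\[
B(\bu;\bz_t)-B(\bp;\bz_t)=h(\bu)-h(\bp)+\sum_{i=1}^d\bigl(D_{t,i}-1-\theta_i'(R)\bigr)(u_i-p_i)~.
\]
Now $p_i=0$ for $i\notin S$, while $D_{t,i}$ is bounded in $t$ for $i\in S$ by (b).
\end{proof}

For $i\in I$, the bound $N_{T,i}=o(\tau_T)$ remains true after multiplication by the largest depth reached so far. This is the main step of the proof.

\begin{lemma}[Mass times depth]
\label{lemma:mass-depth}
For every $i\in I$,
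\[
N_{T,i}\,\max_{t\le T}D_{t,i}=o(\tau_T)\qquad\text{as }T\to\infty~.
\]
\end{lemma}
\begin{proof}
Otherwise, there are $c>0$ and times $t_n\le T_n$, with $T_n\to\infty$, such that
\begin{equation}
\label{eq:contrary}
N_{T_n,i}\,D_{t_n,i}\ge c\,\tau_{T_n}~.
\end{equation}
By Lemma~\ref{lemma:averages}(a), $D_{t_n,i}\to\infty$, and therefore $t_n\to\infty$. Passing to a subsequence, we may assume that $\ba_{1,t_n}$ and $\ba_{1,T_n}$ converge. Both limits are solutions, so their midpoint $\bp$ is a solution too. Set
\[
\ell:=\lim_{t\to\infty}B(\bp;\bz_t),\qquad \delta_s:=B(\bp;\bz_s)+\varepsilon_s-\ell~.
\]
By Lemma~\ref{lemma:fejer} and its proof, $\delta_s\ge0$ and $\delta_s\to0$.

Fix $s$. For $n$ so large that $t_n>s$, choose the comparator
\[
\bu_n:=\tfrac12(\ba_{s,t_n}+\ba_{s,T_n})~.
\]
Since $\ba_{s,t}-\ba_{1,t}\to\bzero$ as $t\to\infty$, we have $\bu_n\to\bp$. The vectors $\bu_n-\ba_{s,t_n}$ and $\bu_n-\ba_{s,T_n}$ are opposite. Hence, if we add \eqref{eq:ergodic} at time $t_n$ to $\mu_n$ times \eqref{eq:ergodic} at time $T_n$, where
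\[
\mu_n:=\frac{\tau_{t_n}-\tau_s}{\tau_{T_n}-\tau_s}\in(0,1],
\]
the terms containing $G$ cancel:
\begin{equation}
\label{eq:cancel}
\bigl[B(\bu_n;\bz_{t_n})-B(\bu_n;\bz_s)-\varepsilon_s\bigr]
+\mu_n\bigl[B(\bu_n;\bz_{T_n})-B(\bu_n;\bz_s)-\varepsilon_s\bigr]\le0~.
\end{equation}
As $n\to\infty$, we have $B(\bu_n;\bz_s)\to B(\bp;\bz_s)$. Also, all the terms of the sum in Lemma~\ref{lemma:averages}(c) are nonnegative, so
\[
B(\bu_n;\bz_{t_n})\ge\ell+u_{n,i}D_{t_n,i}-o(1),
\qquad
B(\bu_n;\bz_{T_n})\ge\ell-o(1)~.
\]
Substituting in \eqref{eq:cancel} gives $\limsup_nu_{n,i}D_{t_n,i}\le2\delta_s$.

On the other hand, $u_{n,i}\ge(N_{T_n,i}-N_{s,i})/(2\tau_{T_n})$, and $N_{T_n,i}\to\infty$ because $i\in I$. So \eqref{eq:contrary} gives $\liminf_nu_{n,i}D_{t_n,i}\ge c/2$. Thus $c\le4\delta_s$ for every $s$, which contradicts $\delta_s\to0$.
\end{proof}

\subsection{Stationary Points That Are Not Solutions}

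For $J\subseteq\{1,\dots,d\}$, let $\cF_J:=\{\bz\in\cZ:z_i=0\text{ for all }i\in J\}$. We say that $\bar\bz$ \emph{solves the problem on} $\cF_J$ if $\bar\bz\in\cF_J$ and $\langle G(\bar\bz),\bu-\bar\bz\rangle\ge0$ for all $\bu\in\cF_J$. The following is a version for polytopes of Orabona's residual bound~\cite[Lemma~9]{Ora26}.

\begin{lemma}[Residual bound]
\label{lemma:residual}
If $\bar\bz$ solves the problem on $\cF_J$, then there is $C$ such that
\[
\langle G(\bz),\bz-\bar\bz\rangle\ge-C\sum_{i\in J}z_i,\qquad\forall\bz\in\cZ~.
\]
\end{lemma}
\begin{proof}
The left-hand side is a Lipschitz function of $\bz$, and by monotonicity it is nonnegative on $\cF_J$. Choose $c>0$ such that $\sum_{i\in J}v_i\ge c$ for every vertex $\bv$ of $\cZ$ outside $\cF_J$. In a representation of $\bz$ as a convex combination of vertices, those outside $\cF_J$ have total weight at most $c^{-1}\sum_{i\in J}z_i$. Replacing them by $\bar\bz$ gives a point of $\cF_J$ within distance $c^{-1}\diam(\cZ)\sum_{i\in J}z_i$ of $\bz$.
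\end{proof}

In the next proof we use two nested faces. The point $\bar\bz$ solves the problem on the smaller one, which keeps the iterates nearby until enough mass has accumulated outside that face. This is the trapping step of~\cite[Lemma~12]{Ora26}. The point does not solve the problem on the larger face, which limits the length of each stay. We choose the faces so that Lemma~\ref{lemma:mass-depth} controls the product of the two bounds.

\begin{lemma}[Visits to a spurious stationary point]
\label{lemma:spurious}
If $\bar\bz\in\cZ\setminus\cZ^\star$ is stationary, then it has a neighborhood $\cU$ with
\[
\sum_{t<T:\,\bz_t\in\cU}\eta_t=o(\tau_T)~.
\]
\end{lemma}
\begin{proof}
We may assume that $\bar\bz$ is a cluster point of $(\bz_t)$, since otherwise some neighborhood is visited only finitely often. Then $S\subseteq\supp(\bar\bz)$ by Lemma~\ref{lemma:averages}(b).

Suppose first that $\bar z_i>0$ for some $i\notin S$, and let $\cU=\{\bz\in\cZ:z_i>\bar z_i/2\}$. If $\bz_t\in\cU$, then $z'_{t,i}\ge\bar z_i/4$ or $\|\bz'_t-\bz_t\|\ge\bar z_i/4$. By \eqref{eq:summable} and Lemma~\ref{lemma:averages}(a), the sum in the statement is at most $4N_{T,i}/\bar z_i+O(1)=o(\tau_T)$. So, from now on, $\supp(\bar\bz)=S$.

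\emph{Good and bad sets.}
Consider the sets $J$ with $J_0\subseteq J\subseteq J_0\cup I$. All of them satisfy $\bar\bz\in\cF_J$. Call $J$ \emph{good} if $\bar\bz$ solves the problem on $\cF_J$, and \emph{bad} otherwise. By \eqref{eq:energy} and Lemma~\ref{lemma:residual}, there is $C_0\ge0$ such that, for every good $J$,
\begin{equation}
\label{eq:trap}
B(\bar\bz;\bz_t)\le B(\bar\bz;\bz_s)+\varepsilon_s+C_0\sum_{i\in J}(N_{t,i}-N_{s,i}),\qquad\forall t\ge s~.
\end{equation}

The set $J_0\cup I$ is good. Indeed, if $\bu\in\cF_{J_0\cup I}$, then $\bu-\bar\bz$ is supported in $S$ and lies in the kernel of $A$. By stationarity, $\langle G(\bar\bz),\bu-\bar\bz\rangle=\langle A^\top\blam,\bu-\bar\bz\rangle=0$.

The set $J_0$ is bad. Otherwise, apply \eqref{eq:trap} with $J=J_0$, and let $s\to\infty$ along a subsequence with $\bz_s\to\bar\bz$. The right-hand side tends to zero uniformly in $t\ge s$, so $\bz_t\to\bar\bz$. By \eqref{eq:summable} and the Cauchy--Schwarz inequality, $\sum_{k<t}\eta_k\|\bz'_k-\bz_k\|=O(\sqrt{\tau_t})$. Hence $\ba_{1,t}\to\bar\bz$, and Lemma~\ref{lemma:averages}(a) gives $\bar\bz\in\cZ^\star$, a contradiction. In particular, $I\ne\emptyset$.

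\emph{The length of one stay.}
For each bad $J$, fix $\bu_J\in\cF_J$ with $\langle G(\bar\bz),\bar\bz-\bu_J\rangle>0$. There are finitely many such sets. So there are $c,\rho>0$ such that $\langle G(\bz),\bz-\bu_J\rangle\ge c$ for all bad $J$ and all $\bz\in\cZ$ with $\|\bz-\bar\bz\|\le2\rho$. Put $C_1:=(c+M\diam(\cZ))/\rho^2$. Considering separately the cases $\|\bz'_k-\bz_k\|\le\rho$ and $\|\bz'_k-\bz_k\|>\rho$, we see that
\[
\|\bz_k-\bar\bz\|\le\rho
\quad\Longrightarrow\quad
\langle G(\bz'_k),\bz'_k-\bu_J\rangle\ge c-C_1\|\bz'_k-\bz_k\|^2~.
\]
Suppose that $\bz_s,\dots,\bz_t$ are all within distance $\rho$ of $\bar\bz$. Then \eqref{eq:energy}, between the times $s$ and $t+1$, gives
\[
c\sum_{k=s}^t\eta_k\le B(\bu_J;\bz_s)+\varepsilon_s+C_1\sum_{k=1}^\infty\eta_k\|\bz'_k-\bz_k\|^2~.
\]
The last two terms are bounded. We estimate the first by Lemma~\ref{lemma:averages}(c) with a fixed $\bp\in\cZ^\star$, recalling that $B(\bp;\bz_s)$ is bounded and that $\bu_J$ vanishes on $J$. This yields a constant $C_2$ such that, for every such stay and every bad $J$,
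\begin{equation}
\label{eq:length}
\sum_{k=s}^t\eta_k\le C_2\max_{i\in I\setminus J}D_{s,i}~.
\end{equation}
Here $I\setminus J$ is nonempty because $J$ is bad, and the additive constants have been absorbed using $D_{s,i}\ge1$.

\emph{The number of stays.}
Choose $\delta>0$ with $2K(2+C_0)\delta\le\rho^2$. By Lemma~\ref{lemma:bregman}(b), there is a neighborhood $\cU$ of $\bar\bz$ such that $B(\bar\bz;\bz)\le\delta$ on $\cU\cap\ri\cZ$. Choose $s_0$ such that $\varepsilon_s\le\delta$ for $s\ge s_0$. None of these choices depends on $T$.

Let $T>s_0$ be so large that each $N_{T,i}$ with $i\in I$ exceeds both $1$ and all the masses of the coordinates in $J_0$. Starting from $J_0$, add the elements of $I$ one at a time, in nondecreasing order of $N_{T,i}$. We start from a bad set and end at a good one. So, at some step, we pass from a bad set $J$ to a good set $J^+=J\cup\{j\}$. Put $\nu:=N_{T,j}\ge1$. By the choice of the order,
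\begin{equation}
\label{eq:order}
N_{T,i}\le\nu\quad\forall i\in J^+,
\qquad\qquad
N_{T,i}\ge\nu\quad\forall i\in I\setminus J~.
\end{equation}

Partition the times $t\in\{s_0,\dots,T-1\}$ into blocks according to the value of $\lfloor\delta^{-1}\sum_{i\in J^+}N_{t,i}\rfloor$. The blocks are intervals, because masses are nondecreasing. By the first part of \eqref{eq:order}, there are at most $1+d\nu/\delta\le(1+d/\delta)\nu$ blocks.

Consider a block that contains a visit to $\cU$, and let $s$ be its first such time. For every $t\ge s$ in the block, \eqref{eq:trap} with the good set $J^+$ gives $B(\bar\bz;\bz_t)\le(2+C_0)\delta$. Hence $\|\bz_t-\bar\bz\|\le\rho$ by Lemma~\ref{lemma:bregman}(a). We can therefore apply \eqref{eq:length}, with the bad set $J$, from $s$ to the end of the block. Summing over the blocks and using the second part of \eqref{eq:order},
\[
\sum_{s_0\le t<T:\,\bz_t\in\cU}\eta_t
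\le C_2\Bigl(1+\frac d\delta\Bigr)\,\nu\max_{i\in I\setminus J}\max_{s\le T}D_{s,i}
\le C_2\Bigl(1+\frac d\delta\Bigr)\max_{i\in I}\Bigl(N_{T,i}\max_{s\le T}D_{s,i}\Bigr)~.
\]
The right-hand side is $o(\tau_T)$ by Lemma~\ref{lemma:mass-depth}, and the times before $s_0$ contribute a constant.
\end{proof}

It remains to combine the two bounds on visits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a set $\cU\subseteq\cZ$ \emph{negligible} if
\[
\sum_{t\le T:\,\bz_t\in\cU}\eta_t\gamma_t=o\Bigl(\sum_{t\le T}\eta_t\gamma_t\Bigr)~.
\]
Since $\sum_t\eta_t\gamma_t=\infty$, the neighborhoods in Lemma~\ref{lemma:nonstationary} are negligible. So are those in Lemma~\ref{lemma:spurious}. Indeed, for such a $\cU$ and any $\delta>0$, the partial sums $P_T:=\sum_{t\le T}\eta_t(\mathbf{1}\{\bz_t\in\cU\}-\delta)$ are bounded above by some $C_\delta$. As $\gamma_t$ is nonincreasing, summation by parts gives
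\[
\sum_{t\le T}\eta_t\gamma_t\bigl(\mathbf{1}\{\bz_t\in\cU\}-\delta\bigr)
=\gamma_TP_T+\sum_{t<T}(\gamma_t-\gamma_{t+1})P_t\le\gamma_1C_\delta,
\]
and $\delta$ is arbitrary. Thus every point of $\cZ\setminus\cZ^\star$ has a negligible neighborhood.

Suppose that no solution is a cluster point of $(\bz_t)$. Then every point of $\cZ^\star$ has a neighborhood that is visited finitely often, and is therefore negligible. By compactness, $\cZ$ is a finite union of negligible sets. This is impossible, because $\bz_t\in\cZ$ for all $t$. So some $\bz_\infty\in\cZ^\star$ is a cluster point, and $\bz_t\to\bz_\infty$ by Lemma~\ref{lemma:fejer}.

Now suppose also that $\gamma_t\bzeta_t\to\bzero$, so that $\bz'_t-\tilde\bz_t\to\bzero$. By \eqref{eq:fenchel}, \eqref{eq:step-div}, and $\langle G(\bz_\infty),\tilde\bz_t-\bz_\infty\rangle\ge0$,
\begin{align*}
B(\bz_\infty;\tilde\bz_t)
&=B(\bz_\infty;\bz_t)-\beta_t-\gamma_t\langle\bar\bmm_t,\tilde\bz_t-\bz_\infty\rangle\\
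&\le B(\bz_\infty;\bz_t)+\gamma_t\|\bar\bmm_t-G(\bz_\infty)\|\,\|\tilde\bz_t-\bz_\infty\|~.
\end{align*}
Let $r:=\limsup_t\|\tilde\bz_t-\bz_\infty\|$. For both algorithms, $\limsup_t\|\bar\bmm_t-G(\bz_\infty)\|\le Lr$. Since $B(\bz_\infty;\bz_t)\to0$, Lemma~\ref{lemma:bregman}(a) and \eqref{eq:rates} give $r^2\le2KL(\lim_t\gamma_t)\,r^2\le r^2/2$. Hence $r=0$ and $\bz'_t\to\bz_\infty$.
\end{proof}

\appendix

\section{Necessity of the Divergence Condition}
\label{sec:necessary}

If $\sum_t\eta_t\gamma_t<\infty$, the conclusion of Theorem~\ref{thm:main} fails even without noise. Consider matching pennies, where $\bz=(\bu,\bv)$ is a pair of probability vectors in $\R^2$ and
\[
G(\bu,\bv)=(P\bv,-P^\top\bu),\qquad
P=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}~.
\]
The unique solution $\bp$ is the pair of uniform distributions, and $\langle G(\bz),\bz-\bp\rangle=0$ for all $\bz\in\cZ$. By \eqref{eq:fenchel} and the convexity of $h^*$,
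\[
B(\bp;\bz_{t+1})-B(\bp;\bz_t)
\ge-\eta_t\langle G(\bz'_t),\bz_t-\bp\rangle
=-\eta_t\langle G(\bz'_t),\bz_t-\bz'_t\rangle
\ge-KM^2\eta_t\gamma_t~.
\]
By Lemma~\ref{lemma:bregman}(c), we can choose $\bz_1\in\ri\cZ$ with $B(\bp;\bz_1)>KM^2\sum_t\eta_t\gamma_t$. Then $B(\bp;\bz_t)$ stays bounded away from zero. By Lemma~\ref{lemma:bregman}(b), $\bz_t$ does not converge to $\bp$.

\end{document}
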